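# A first-moment proof that the critical vacant set of two-dimensional random interlacements is infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the vacant set of two-dimensional random interlacements is almost surely infinite at the critical level $\alpha=1$. The main step is to sum over the possible positions, within a box, of the point that the trajectories are conditioned to avoid. The rest is Chebyshev's inequality and the central limit theorem for a Poisson variable. The proof also gives a lower bound on the growth of the vacant set.

## 1. Introduction

Let $\mathcal V^\alpha$ be the vacant set of two-dimensional random interlacements at level $\alpha$. Write $|x|$ for the sup norm, $B(r)=\{x\in\mathbb Z^2:|x|\le r\}$, and $\#A$ for the cardinality of $A$.

**Theorem.** *Almost surely, $\mathcal V^1$ is infinite. More precisely, almost surely*
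$$
\limsup_{r\to\infty}\frac{\log \#(\mathcal V^1\cap B(r))}{\sqrt{\log r}}=\infty. \tag{1}
$$

**Previous results.** Comets, Popov and Vachkovskaia [6] introduced the model. They proved that $\mathcal V^\alpha$ is a.s. infinite for $\alpha<1$ and a.s. finite for $\alpha>1$. That $\mathcal V^1$ is a.s. infinite is the main theorem of Comets and Popov [5].

Collin and Popov [4] corrected an error in an excursion count in [5] and streamlined the argument. Theirs is the simplest earlier proof that I know. It uses:

- Abe's second-order asymptotics for the cover time of the torus [1], proved by a multiscale second-moment method with barrier estimates;
- couplings of excursions by soft local times, controlled by a concentration estimate from [5] that rests on empirical process theory and Hölder regularity of entrance measures;
- concentration of excursion counts on the torus;
- a zero–one law, proved by a further coupling (see also [3] for zero–one laws on general graphs).

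**What is new.** The proof below needs none of these ingredients. Its only inputs about planar random walk are recurrence and the textbook properties (2) of the potential kernel. The new step is the inequality of Lemma 2, which replaces the whole covering analysis. To my knowledge, the growth bound (1) is also new. Since $\mathcal V^\alpha\supset\mathcal V^1$ for $\alpha<1$, the proof covers all $\alpha\le 1$.

**Motivation and credit.** Let $U$ be a random subset of a finite set. Condition on the event that an independent uniform point lies in $U$. The conditional mean of $1/\#U$ is then
$$
\frac{P(U\neq\emptyset)}{E\,\#U}\le\frac1{E\,\#U}.
$$
This is the familiar size-biasing, or harmonic mean, identity; see Aldous [2]. It shows that a first moment suffices to prove that a random set is large *when seen from one of its own points*.

By [6, Theorem 2.6], $\mathcal V^\alpha$ is a local limit of such a set, namely the uncovered set of a torus seen from an uncovered point. Lemma 2 is a version of the above inequality that holds directly for interlacements, with no torus.

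The insight that downward fluctuations of the interlacement decide the critical case is due to [5]. Step 3 of the final proof is an instance of mixing in the sense of Rényi [8].

## 2. The model

Let $(S_k)$ be simple random walk on $\mathbb Z^2$, with law $P_x$ when started at $x$. Its potential kernel $a$ satisfies (see [7, Section 4.4])
$$
\begin{gathered}
a(0)=0,\qquad \frac14\sum_{y\sim x}a(y)=a(x)+\mathbf 1\{x=0\},\\
0<a(x)=a(-x)=\frac2\pi\log|x|+O(1)\quad\text{for }x\ne0.
\end{gathered}\tag{2}
$$

For $z\in\mathbb Z^2$, put $a_z=a(\cdot-z)$. The *$z$-walk* is the transient Markov chain on $\mathbb Z^2\setminus\{z\}$ that jumps from $x$ to a neighbour $y$ with probability $a_z(y)/(4a_z(x))$. Started at $x_0$, it follows a given nearest-neighbour path $(x_0,\dots,x_k)$ avoiding $z$ with probability
$$
4^{-k}\,\frac{a_z(x_k)}{a_z(x_0)}. \tag{3}
$$

Random interlacements at level $\alpha$ *rooted at $z$* form a Poisson process of doubly infinite trajectories modulo time shift. The process has the following defining property [6, Section 2.1], which comes from the general construction of [9].

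> Let $\Lambda\ni z$ be finite. For $x\in\Lambda\setminus\{z\}$, let $q_z(x)$ be the probability that the $z$-walk started at $x$ never returns to $\Lambda$. The number $N$ of trajectories that hit $\Lambda$ is Poisson with mean $\pi\alpha\sum_{x\in\Lambda\setminus\{z\}}a_z(x)^2q_z(x)$. Given $N$, these trajectories, followed from their first entrance into $\Lambda$, are independent $z$-walks with initial law proportional to $a_z^2q_z$.

The vacant set consists of the sites that no trajectory visits. It always contains the root. The model of [5, 6] is rooted at $0$, and the model rooted at $z$ is its translate by $z$.

From now on $\alpha=1$ and $\mathcal V$ denotes the vacant set. We write $\mathbb P_z,\mathbb E_z$ for the model rooted at $z$, and omit the subscript when $z=0$.

## 3. Summing over the root

In this section $\Lambda=B(r)$ for a fixed integer $r\ge1$.

The first lemma is standard: $m$ is the harmonic measure of $\Lambda$ and $c$ is its capacity (compare [6, Proposition 2.2]). We prove it for completeness.

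**Lemma 1.** *There are a probability measure $m$ on $\{x:|x|=r\}$ and a number $c>0$ such that, for every $z\in\Lambda$,*
$$
a_z(x)q_z(x)=m(x)\quad\text{for all }x\in\Lambda\setminus\{z\},
\qquad\text{and}\qquad \sum_x m(x)a_z(x)=c.
$$

*Proof.* Let $\tau=\min\{k\ge1:S_k\in\Lambda\}$, and set $R(x,y)=P_x(S_\tau=y)$ for $x,y\in\Lambda$. The matrix $R$ is stochastic by recurrence and symmetric by path reversal.

For $z,w\in\Lambda$, the function $f=a_z-a_w$ is bounded on $\mathbb Z^2$ and harmonic off $\Lambda$. Optional stopping and (2) give
$$
Rf(x)=E_xf(S_1)=f(x)+\delta_z(x)-\delta_w(x),\qquad x\in\Lambda.
$$
Hence the function $m=(I-R)a_z+\delta_z$ on $\Lambda$ does not depend on $z\in\Lambda$. It sums to $1$ because $R$ is doubly stochastic.

In $\ell^2(\Lambda)$ we have
$$
\langle m,a_z\rangle=\langle (I-R)a_w,a_z\rangle+a(w-z).
$$
The right side is symmetric in $z$ and $w$, so $c=\langle m,a_z\rangle$ does not depend on $z$ either.

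By (3), the $z$-walk started at $x\in\Lambda\setminus\{z\}$ returns to $\Lambda$ with probability $Ra_z(x)/a_z(x)$. Thus $a_z(x)q_z(x)=m(x)$. For a given $x$ we may use any $z\neq x$ in this identity. It follows that $m(x)\ge0$, and that $m(x)=0$ if $|x|<r$. Finally, $c=\langle m,a_0\rangle>0$. ∎

Extend $m$ by zero to $\mathbb Z^2$. For a finite nearest-neighbour path $\gamma=(x_0,\dots,x_k)$ with $k\ge0$, define
$$
\rho(\gamma)=\frac{m(x_0)\,4^{-k}\,m(x_k)}{c},
\qquad
T(\gamma)=\frac1c\sum_{j=0}^k m(x_j).
$$

From each trajectory that hits $\Lambda$, keep the piece between its first and last visits to $\Lambda$. List these pieces in random order as $\Gamma_1,\dots,\Gamma_N$. They determine $\mathcal V\cap\Lambda$. Put
$$
X=T(\Gamma_1)+\dots+T(\Gamma_N).
$$

By Lemma 1, $N$ is Poisson with mean $\pi c$ under $\mathbb P_z$, for every $z\in\Lambda$. Given $N$, the pieces are i.i.d. If $\gamma$ avoids $z$ and has both ends in $\Lambda$, then a piece equals $\gamma$ with probability
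$$
\frac{a_z(x_0)m(x_0)}{c}\cdot 4^{-k}\frac{a_z(x_k)}{a_z(x_0)}\cdot\frac{m(x_k)}{a_z(x_k)}=\rho(\gamma).
$$
The three factors are the probabilities of starting at $x_0$, following $\gamma$, and never returning to $\Lambda$. So under $\mathbb P_z$ each piece has law
$$
\rho(\gamma)\,\mathbf 1\{\gamma\text{ avoids }z\}. \tag{4}
$$
The root appears only in the indicator. This is what allows us to sum over it.

**Lemma 2 (key inequality).**
$$
\sum_{z\in\Lambda}\mathbb E_z\!\left[\frac{e^{-X}}{\#(\mathcal V\cap\Lambda)}\right]\le1.
$$

*Proof.* Start simple random walk from the law $m$. Put $t_k=c^{-1}\sum_{j=0}^k m(S_j)$ and $t_{-1}=0$. Summing over all finite paths gives
$$
\sum_\gamma\rho(\gamma)e^{-T(\gamma)}
=E_m\sum_{k\ge0}(t_k-t_{k-1})e^{-t_k}
\le\int_0^\infty e^{-t}\,dt=1. \tag{5}
$$

Fix $n\ge0$. Given paths $\gamma_1,\dots,\gamma_n$, let $U$ be the set of sites of $\Lambda$ that they all avoid. By (4),
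$$
\sum_{z\in\Lambda}\mathbb E_z\!\left[\frac{e^{-X}}{\#(\mathcal V\cap\Lambda)}\,\middle|\,N=n\right]
=\sum_{\gamma_1,\dots,\gamma_n}\left(\prod_{i=1}^n\rho(\gamma_i)e^{-T(\gamma_i)}\right)\sum_{z\in U}\frac1{\#U}.
$$
The inner sum is $1$, or $0$ if $U$ is empty. By (5), the whole expression is therefore at most $1$. The law of $N$ does not depend on $z$, so averaging over $n$ proves the lemma. ∎

Next we bound the moments of $T$. Let $b=\max_{x,y\in\Lambda}a(x-y)$.

**Lemma 3.** *For every $z\in\Lambda$, a piece $\Gamma$ with law (4) satisfies*
$$
E\,T(\Gamma)\le b/c,\qquad E\,T(\Gamma)^2\le2(b/c)^2.
$$

*Proof.* Let $(Y_j)$ be a $z$-walk with any starting point, and set $M=\sum_{j\ge0}m(Y_j)$. By Lemma 1, $m\le b\,q_z$ on $\Lambda\setminus\{z\}$. Hence
$$
EM\le b\sum_{j\ge0}E\big[q_z(Y_j);\,Y_j\in\Lambda\big]
=b\sum_{j\ge0}P(\text{the last visit to $\Lambda$ is at time }j)\le b.
$$
Since $M^2\le2\sum_j m(Y_j)\sum_{i\ge j}m(Y_i)$, the Markov property gives $EM^2\le 2b\,EM\le2b^2$. When $Y_0$ has law $a_zm/c$, the variable $M/c$ has the law of $T(\Gamma)$. ∎

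## 4. Proof of the theorem

We now let $r\to\infty$ and write $\lambda=\lambda_r=\pi c$. Recall that $c=\sum_x m(x)a(x)$ and that $m$ is supported on $\{|x|=r\}$. So (2) gives
$$
\lambda=2\log r+O(1),\qquad b/c=1+O(1/\lambda),\qquad e^{\lambda}=O(\#B(r)). \tag{6}
$$
The last estimate is where the value $\alpha=1$ matters.

By Lemma 2, for each $r$ there is a deterministic $z_r\in B(r)$ whose term in the sum is at most $1/\#B(r)$. Translate by $-z_r$, so that the root is $0$ and the box becomes
$$
\Lambda_r=B(r)-z_r\subset B(2r).
$$
Let $N_r$ and $X_r$ be the translated versions of $N$ and $X$. These variables are now defined, for all $r$, on the single interlacement process rooted at $0$. The variable $N_r$ is Poisson with mean $\lambda$, and
$$
\mathbb E\!\left[\frac{e^{-X_r}}{\#(\mathcal V\cap\Lambda_r)}\right]\le\frac1{\#B(r)}=O(e^{-\lambda}). \tag{7}
$$

Fix $K>0$ and define
$$
D_r=\{N_r\le\lambda-3K\sqrt\lambda\}.
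$$
By the central limit theorem, $\mathbb P(D_r)\to p:=\Phi(-3K)>0$, where $\Phi$ is the standard normal distribution function.

**Step 1: on $D_r$, the variable $X_r$ is usually well below $\lambda$.** Given $N_r$, the variable $X_r$ is a sum of $N_r$ independent terms. By Lemma 3 and (6), on $D_r$ we have
$$
\mathbb E[X_r\mid N_r]\le\lambda-3K\sqrt\lambda+O(1),
\qquad
\operatorname{Var}(X_r\mid N_r)\le2\lambda+O(1),
$$
with deterministic error terms. Chebyshev's inequality gives
$$
\mathbb P\big(X_r>\lambda-2K\sqrt\lambda\ \big|\ D_r\big)\le\frac2{K^2}+o(1).
$$

**Step 2: when $X_r$ is well below $\lambda$, many sites are vacant.** Markov's inequality and (7) give
$$
\mathbb P\Big(X_r\le\lambda-2K\sqrt\lambda,\ \ \#(\mathcal V\cap\Lambda_r)\le e^{K\sqrt\lambda}\Big)
\le e^{\lambda-K\sqrt\lambda}\,O(e^{-\lambda})\longrightarrow0.
$$
Since $\mathbb P(D_r)\to p>0$, this and Step 1 yield
$$
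\limsup_{r\to\infty}\ \mathbb P\Big(\#(\mathcal V\cap\Lambda_r)\le e^{K\sqrt\lambda}\ \Big|\ D_r\Big)\le\frac2{K^2}. \tag{8}
$$

**Step 3: in the limit, conditioning on $D_r$ does not affect a fixed event.** We claim that every event $A$ of the interlacement process satisfies
$$
\mathbb P(A\cap D_r)\longrightarrow p\,\mathbb P(A). \tag{9}
$$

Let $\mathcal F_j$ be the $\sigma$-field generated by the trajectories that hit $B(j)$. First suppose that $A\in\mathcal F_j$ and $\mathbb P(A)>0$. Write $N_r=N_r'+N_r''$, where $N_r'$ counts the trajectories that hit both $\Lambda_r$ and $B(j)$.

The variable $N_r'$ is at most the number of trajectories that hit $B(j)$, which is integrable and does not depend on $r$. The variable $N_r''$ is independent of $\mathcal F_j$ and Poisson with mean $\lambda-O(1)$. Hence $(N_r-\lambda)/\sqrt\lambda$ is asymptotically standard normal under $\mathbb P(\cdot\mid A)$. This proves (9) for such $A$.

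Every trajectory hits some $B(j)$, so the algebra $\bigcup_j\mathcal F_j$ generates the whole $\sigma$-field. For any event $A$ we can therefore find $A'$ in this algebra with $\mathbb P(A\triangle A')$ arbitrarily small. This proves (9) in general.

**Conclusion.** Let
$$
A_K=\Big\{\#(\mathcal V\cap B(s))\le e^{K\sqrt{\log s}}\ \text{ for all integers }s\ge2\Big\}.
$$
We have $\Lambda_r\subset B(2r)$, and $\log(2r)\le\lambda$ for large $r$. For such $r$, the event $A_K$ implies $\#(\mathcal V\cap\Lambda_r)\le e^{K\sqrt\lambda}$. By (9) and (8),
$$
\mathbb P(A_K)=\lim_{r\to\infty}\mathbb P(A_K\mid D_r)\le\frac2{K^2}.
$$
The events $A_K$ increase with $K$, so they all have probability $0$.

If the limsup in (1) is finite, and in particular if $\mathcal V$ is finite, then $A_K$ occurs for some positive integer $K$. Therefore, almost surely, (1) holds and $\mathcal V^1$ is infinite. ∎
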